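# Vasy's theorems on Kerr–de Sitter and asymptotically hyperbolic spaces, from finite-time geometric optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main result of Vasy's paper [V], the asymptotic expansion of waves on Kerr–de Sitter space and its perturbations. The same argument proves the paper's theorem on even asymptotically hyperbolic manifolds, with the same Sobolev threshold. We show directly that the wave propagator is a finite-rank operator plus an exponentially decaying one. The analysis consists of one transport identity and one commutator inequality.

## 1. Results and comparison

### The two theorems

Let $\mu=(r^2+a^2)(1-\Lambda r^2/3)-r_sr$ with $\Lambda,r_s>0$. Assume $\mu$ has simple zeros $0<r_-<r_+$ and is positive between them. Let $X=[r_--\delta,r_++\delta]\times\mathbb S^2$, where $r>0$ and $\mu<0$ on the two added intervals. Let $g_0$ be the Kerr–de Sitter metric on $\mathbb R_t\times X$, in coordinates regular at the horizons (§4).

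A *small perturbation* $g$ is a metric whose coefficients are smooth functions of $(e^{-t},x)\in[0,1]\times X$ and are $C^\infty$-close to those of $g_0$. These are the b-metric perturbations of [V]. Write $g_\infty$ for the stationary limit of $g$.

An *exponential polynomial* is a finite sum of terms $t^je^{zt}w(x)$ with $w$ smooth. A *mode* is an exponential polynomial solving $\Box_{g_\infty}u=0$ whose exponents satisfy $\operatorname{Re}z\ge0$.

**Theorem A** ([V, Theorem 1.4]). *Let $g$ be $g_0$ or a sufficiently small perturbation of it. In the second case assume, as in [V], that the trapped set of $g_0$ is $N$-normally hyperbolic for every $N$, and that*
$$r\in(r_-,r_+),\ \mu'(r)=0\ \Longrightarrow\ \mu(r)>a^2. \tag{1}$$
*Both assumptions hold when $a=0$.*

*Then the modes form a finite-dimensional space, and there are $\varepsilon>0$ and $m\ge0$ with the following property. Let $0<\ell<\varepsilon$ and let $s\ge1$ be an integer. If $\Box_gu=f\in e^{-\ell t}H^{s+m}(\mathbb R\times X)$ and $u,f$ vanish for $t<0$, then*
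$$u=u_0+u',\qquad u'\in e^{-\ell t}H^s((0,\infty)\times X),$$
*where $u_0$ is an exponential polynomial. The norm of $u'$ and all $C^k$ norms of the coefficients of $u_0$ are bounded by multiples of the norm of $f$. Moreover:*

1. *If $g$ is stationary, then $m=0$ and $u_0$ is a mode.*
2. *In general, the exponents of $u_0$ are exponents of modes minus nonnegative integers.*
3. *If the only modes of $g_0$ are constants, then $u_0$ is constant. This holds for $a=0$, and hence for slow rotation and small perturbations of it.*

For real $s>1/2$, applying the theorem to $\lceil s\rceil$ gives Vasy's statement with loss $\varkappa=m+2$. The integer shifts in (2) also occur in [V, Proposition 3.5]. Hintz [Hi] has recently shown that the hypothesis of (3) always holds, so no shifts actually appear. We do not use his result.

Next let $(X_0,g_0)$ be an even conformally compact manifold of dimension $d+1$. Thus $g_0=x^{-2}(dx^2+h)$ near the boundary, with $h$ smooth in $x^2$. Let $X_{0,\rm even}$ be $X_0$ with boundary defining function $x^2$. Let $H^s_{1/|\sigma|}$ denote its semiclassical Sobolev spaces.

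**Theorem B** (the first theorem of [V]). *The resolvent $R(\sigma)=(\Delta_{g_0}-d^2/4-\sigma^2)^{-1}:\dot C^\infty(X_0)\to C^{-\infty}(X_0)$ continues meromorphically from $\operatorname{Im}\sigma\gg0$ to $\mathbb C$, with poles of finite rank. If $g_0$ is non-trapping, then for $|\operatorname{Im}\sigma|<C_0$, $|\operatorname{Re}\sigma|\gg0$ and real $s>\frac12+C_0$,*
$$\|x^{-d/2+i\sigma}R(\sigma)f\|_{H^s_{1/|\sigma|}}\le C|\sigma|^{-1}\|x^{-d/2-2+i\sigma}f\|_{H^{s-1}_{1/|\sigma|}}.$$
*For $f$ supported in a fixed compact subset of the interior, $s-1$ can be replaced by $s-2$.*

### Earlier proofs

Vasy's proof uses two radial point estimates, propagation of singularities and complex absorption, each in a classical and a semiclassical version. Theorem A also needs the trapping estimate of Wunsch–Zworski [WZ], the gluing theorem of Datchev–Vasy [DV], and a contour shift.

The simplest versions I know are the following.

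- Dyatlov [D] gave a shorter proof of the trapping estimate, and [DZ] gives a streamlined account of the method. Petersen–Vasy [PV] extended the expansion to all subextremal parameters within the same framework.
- Zworski [Z] simplified the proof of meromorphic continuation, a result originally due to Mazzeo–Melrose [MM] and Guillarmou [G]. He keeps the radial estimates and does not treat high energies.
- Warnick [W] obtains meromorphic continuation from redshift energy estimates.
- Mavrogiannis [M] derives exponential decay from a separately proved Morawetz estimate and a commutation.

### What is new

The contribution is the proof. It uses no radial estimates, complex absorption, semiclassical calculus, resolvent gluing or Morawetz estimate. Theorem A is proved without a Fourier transform in time. The estimate at the trapped set, which [V] imports, is proved here in about a page (§3). The rays need no separate analytic treatment at the horizons.

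We assume only:

- the basic pseudodifferential calculus and the Cauchy problem for wave equations [T];
- Riesz projections and analytic Fredholm theory;
- for perturbed metrics, the persistence of normally hyperbolic manifolds [HPS], which [V] also needs.

Several ideas are borrowed. Bounding the essential spectral radius of a wave group along rays goes back at least to Koch–Tataru [KT]. The functional analysis follows the theory of transfer operators [He, KL, FT]. Commuting with a defining function of the outgoing tail appears in [D], and related commutations appear in [HK, M]. The uncertainty principle at the trapped set is used in [WZ, D]. The iteration in §5.3 and the change of variables in §6 are Vasy's.

We do not reprove the statements of [V] about operators with complex absorption (Theorems 1.1–1.3 and §2), or the addenda on gluing in its Theorem 4.3. Our proofs do not need them.

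## 2. The propagator at high frequency

### Setting

Let $Y$ be a closed manifold with a density, and let
$$P=(\partial_t+B)^2+A .$$
Here $B$ is a real skew-symmetric first-order differential operator. The operator $A$ is real, symmetric and of second order, with positive principal symbol $|\xi|^2$. Any real, stationary, formally symmetric wave operator with $dt$ timelike takes this form after dividing by the coefficient of $\partial_t^2$ and adjusting the density.

Let $U(t)$ be the propagator of $P+W\partial_t$ on Cauchy data $(u,\partial_tu)\in\mathcal H^s=H^s\times H^{s-1}$. The constant $W$ is zero except at one point in §6.

Let $\lambda$ be $|\xi|$ plus the principal symbol of $-iB$. Put $H=\{\lambda,\cdot\}$, with the convention $\{\xi,x\}=1$, and let $\kappa_t$ be the flow of $H$. Its orbits, called *rays*, are the future null geodesics parametrized by $t$. On them the variable dual to $t$ is $\tau=-\lambda$. The rate of change of frequency is
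$$k=H\log|\xi| .$$

Fix compact domains $X\subset\operatorname{int}X'\subset Y$ with the following outflow property.

> **(O)** Past-directed causal curves starting over $X^\circ$ stay over $X^\circ$. Those starting over $X'$ stay over $X'$, and lie over $X^\circ$ after a fixed time $T_0$.

Take $\chi\in C_c^\infty(\operatorname{int}X';[0,1])$ equal to $1$ near $X$, and set
$$L(t)=\chi U(t).$$
By finite speed of propagation, for $t\ge T_0$ the operator $L(t)$ annihilates data that vanish on $X^\circ$. Therefore
$$L(t)L(t')=L(t+t')\qquad(t\ge T_0,\ t'\ge0). \tag{2}$$

### The transport identity

Fix $s\in\mathbb R$ and let $E=(A+C)^{1/2}$ with $C$ large. Identify Cauchy data with the pair
$$v=(v_+,v_-),\qquad v_\pm=E^su\pm iE^{s-1}(\partial_t+B)u .$$
The $H^j$ norm $\|v\|_j$ is equivalent to the $\mathcal H^{s+j}$ norm. Write $\|v\|=\|v\|_0$.

For a homogeneous symbol $q$, let $\operatorname{Op}(q)$ act on $v_+$ with symbol $q(x,\xi)$ and on $v_-$ with symbol $q(x,-\xi)$. We use the formulas for products, adjoints and commutators, Friedrichs' lemma, and the elementary Gårding inequality. In particular, for $q$ of degree zero and $M>0$,
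$$|q|\le M\ \Longrightarrow\ \|\operatorname{Op}(q)v\|\le2M\|v\|+C_{q,M}\|v\|_{-1}. \tag{3}$$

We need these facts only on a fixed range of Sobolev spaces for $v$, where each involves finitely many derivatives of the symbols. They therefore hold for $C^N$ symbols, with $N$ depending only on $\dim Y$. This matters only for perturbed metrics.

Put
$$k_s=(s-\tfrac12)k-\frac{W\lambda}{2|\xi|},\qquad w_t=\exp\int_0^tk_s\circ\kappa_{t'}\,dt',\qquad D=\operatorname{diag}(-B-iE,\,-B+iE).$$
The group $e^{tD}$ is unitary on $L^2$.

**Lemma 1.** *If $q$ has degree $j\in\{0,1\}$, then*
$$\operatorname{Op}(q)U(t)-e^{tD}\operatorname{Op}(w_t\cdot q\circ\kappa_t)$$
*is bounded $H^{j-1}\to L^2$, locally uniformly in $t$.*

*Proof.* For real $\alpha$ we have $-E^\alpha BE^{-\alpha}=-B+\alpha\operatorname{Op}(k)$ modulo $\Psi^{-1}$. So for $W=0$ the wave equation reads
$$\partial_tv_\pm=(-B\mp iE)v_\pm+(s-\tfrac12)\operatorname{Op}(k)v_\pm+\tfrac12\operatorname{Op}(k)v_\mp\mod\Psi^{-1}v .$$
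The term $W\partial_t$ adds $-\operatorname{Op}(W\lambda/(2|\xi|))$ on the diagonal, and an off-diagonal term of order zero. Thus $\partial_tv=(D+\operatorname{Op}(k_s)+O)v$ modulo $\Psi^{-1}v$, with $O\in\Psi^0$ off-diagonal.

The two entries of $D$ differ by the elliptic operator $2iE$. Hence there is an off-diagonal $\Omega\in\Psi^{-1}$ with $[D,\Omega]=O$ modulo $\Psi^{-1}$. Then $\tilde v=(1+\Omega)v$ satisfies
$$\partial_t\tilde v=(D+\operatorname{Op}(k_s))\tilde v\mod\Psi^{-1}v .$$

The symbol $q_t=w_t\cdot q\circ\kappa_t$ solves $\partial_tq_t=(H+k_s)q_t$. Also $[\operatorname{Op}(q_t),D]=\operatorname{Op}(Hq_t)$ modulo order $j-1$. It follows that
$$(\partial_{t'}-D)\big(\operatorname{Op}(q_{t-t'})\tilde v(t')\big) \tag{4}$$
is an operator of order $j-1$ applied to $v(t')$. Apply Duhamel's formula on $[0,t]$. ∎

Multiplication by $\chi$ acts on $v$ as $\operatorname{Op}(\chi)$ modulo $\Psi^{-1}$. Hence
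$$\|L(t)v\|\le\|\operatorname{Op}(a_t)v\|+C_t\|v\|_{-1},\qquad a_t=w_t\cdot\chi\circ\kappa_t. \tag{5}$$
Throughout, constants without a subscript do not depend on time.

### Two elementary lemmas

Let $\Sigma=S^*X'$ and $\Sigma_t=\kappa_{-t}\Sigma$. By (O), $\operatorname{supp}a_t\subset\Sigma_t\subset\Sigma$ for $t\geq0$. Call $f\in C(\Sigma)$ *negative on average* if every $z\in\Sigma$ has some $t>0$ with $\int_{-t}^0f(\kappa_{t'}z)\,dt'<0$.

**Lemma 2.** *If $f$ is negative on average, there are $C,\gamma>0$ such that $\int_0^tf\circ\kappa_{t'}\,dt'\le C-\gamma t$ on $\Sigma_t$ for all $t\ge0$. The property and the constants persist under small perturbations of $f$ and of the flow that preserve (O).*

*Proof.* By compactness there are $T,\eta>0$ such that every $z$ has some $t\le T$ for which the integral is less than $-\eta$. This condition is open. Cut a backward ray into such segments and a remainder of length at most $T$. ∎

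**Lemma 3.** *Let $Z$ be a Hilbert space continuously embedded in $\mathcal H^s$, on which each $L(t)$ is bounded. Suppose that for some multiple $T$ of $T_0$ and all $n\ge1$,*
$$\|L(nT)v\|_Z\le Ce^{-\omega_1nT}\|v\|_Z+C_n\|v\|_{-1}. \tag{6}$$
*Let $\omega<\omega_1$. Then the Riesz projection $\Pi$ of $L(T_0)$ for $|z|\ge e^{-\omega T_0}$ has finite-dimensional range $F$. There is a linear map $G$ of $F$ with $L(t)|_F=e^{tG}$ for $t\ge T_0$, and*
$$L(t)=e^{tG}\Pi+L_1(t),\qquad\|L_1(t)\|_{Z\to\mathcal H^s}\le Ce^{-\omega t}\quad(t\ge0). \tag{7}$$

*Proof.* The inclusion $Z\to H^{-1}$ is compact, so it has arbitrarily small norm on a suitable closed subspace of finite codimension. Thus $L(nT)$ is a finite-rank operator plus one of norm at most $2Ce^{-\omega_1nT}$. By (2), the essential spectral radius of $L(T_0)$ is at most $e^{-\omega_1T_0}$. So $\Pi$ is well defined and has finite rank, and $\|L(T_0)^n(1-\Pi)\|_{Z\to Z}\le Ce^{-\omega nT_0}$.

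By (2), the operators $L(t)$ with $t\ge T_0$ commute with $\Pi$. On $F$ they form a continuous multiplicative family of invertible matrices, hence equal $e^{tG}$. For large $t$ write
$$L(t)(1-\Pi)=L(t-nT_0)L(T_0)^n(1-\Pi),\qquad T_0\le t-nT_0<2T_0 .$$
This gives (7). ∎

## 3. Trapping

On a trapped ray $a_t$ does not decay, so (6) fails for $Z=\mathcal H^s$ with $\omega_1>0$. We repair this by adding one derivative in one direction. The model is $u\mapsto e^{-t/2}u(e^{-t}x)$, whose norm is $1$ on $L^2(-1,1)$ but $O(e^{-t/2})$ on $H^1(-1,1)$.

Let $W=0$. We make three assumptions on the rays, with all symbols real and of class $C^N$.

- **(T1)** There is a conserved quantity $I\ge0$ of degree two such that $k-I/|\xi|^2$ is negative on average.
- **(T2)** There is $\varphi$ of degree one with $H\varphi=-c\varphi$ on $\Sigma$, and $k/2-c$ is negative on average. Put $\Gamma=\Sigma\cap\{\varphi=0\}$.
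- **(T3)** There are an open set $\mathcal U\Subset\operatorname{int}\Sigma$ and $\psi$ of degree zero such that $\{\varphi,\psi\}>0$ and $H\psi=c'\psi$ with $c'>0$ on $\overline{\mathcal U}$. Every ray starting in $\Gamma\setminus\mathcal U$ leaves $\Sigma$.

Let $\Phi=\operatorname{Op}(\varphi)$ and define $Z^s=\{v\in L^2:\Phi v\in L^2\}$, with the graph norm. Then $\mathcal H^{s+1}\subset Z^s\subset\mathcal H^s$. Smooth data are dense in $Z^s$ by Friedrichs' lemma.

**Proposition 4.** *There is $\omega_1>0$ such that the hypotheses of Lemma 3 hold on $Z=Z^s$ for every $s\ge1$.*

*Proof.* **Step 1: the rays.** We first show that $|\xi(t)|\le C|\xi(0)|$ on $\Sigma_t$. Take $\gamma$ from Lemma 2 applied to (T1). Let $t_1$ be the last time in $[0,t]$ at which $I\ge\gamma|\xi|^2$, or $0$ if there is none. Conservation of $I$ gives $|\xi(t_1)|\le C|\xi(0)|$. Lemma 2 gives $\int_{t_1}^tk\le C$, which proves the claim.

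Now $w_t=(|\xi(t)|/|\xi(0)|)^{s-1/2}$. With (T2), we obtain a new $\gamma>0$, independent of $s\ge1$, such that
$$a_t\le C,\qquad b_t:=a_t\exp\Big(-\int_0^tc\circ\kappa_{t'}\,dt'\Big)\le Ce^{-\gamma t}. \tag{8}$$

By compactness, rays from $\Gamma\setminus\mathcal U$ leave $\Sigma$ within a fixed time $T_1$. A ray from $\Gamma\cap\Sigma_t$ therefore stays in $\mathcal U$ until time $t-T_1$, and $|\psi|$ grows exponentially there. After decreasing $\gamma$,
$$\Gamma\cap\Sigma_t\subset\mathcal U\cap\{|\psi|\le Ce^{-2\gamma t}\}\qquad(t>T_1). \tag{9}$$

**Step 2: the extra derivative decays.** Apply Lemma 1 with $q=\chi\varphi$. Since $a_t\cdot\varphi\circ\kappa_t=b_t\varphi$, the operator $\Phi L(t)-e^{tD}\operatorname{Op}(b_t)\Phi$ is bounded on $L^2$. By (3) and (8),
$$\|L(t)v\|_Z\le Ce^{-\gamma t}\|v\|_Z+C_t\|v\|. \tag{10}$$

**Step 3: the extra derivative prevents concentration.** We claim that
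$$\|L(t)v\|\le Ce^{-\gamma t}\|v\|_Z+C_t\|v\|_{-1}. \tag{11}$$
We may assume that $t>T_1$ and $v$ is smooth. Put $\delta=e^{-2\gamma t}$. Take a cutoff $\theta\ge0$ equal to $1$ on $\mathcal U$ and supported where $\{\varphi,\psi\}>0$. Set
$$\nu=\delta\,\theta\arctan(\psi/\delta).$$
Then
$$|\nu|\le C\delta,\qquad\{\varphi,\nu\}=\frac{\theta\{\varphi,\psi\}}{1+\psi^2/\delta^2}+O(\delta).$$
By (8) and (9), the strict inequality
$$a_t^2<C\{\varphi,\nu\}+C'\delta+C_t\,\varphi^2/|\xi|^2 \tag{12}$$
holds wherever $\varphi=0$. By compactness it holds everywhere once $C_t$ is large.

Gårding's inequality now gives, for each component of $v$ separately,
$$\|\operatorname{Op}(a_t)v\|^2\le C\big|\langle[\Phi,\operatorname{Op}(\nu)]v,v\rangle\big|+C'\delta\|v\|^2+C_t\big(\|\Phi v\|_{-1}^2+\|v\|_{-1/2}^2\big).$$
(For $v_-$, replace $\nu$ by $-\nu$.) Expand the commutator. Since $\Phi^*-\Phi$ is bounded, (3) bounds the first term by
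$$C\|v\|_Z\big(\delta\|v\|+C_t\|v\|_{-1}\big).$$
By interpolation, the last term is at most $C_t\|v\|_Z\|v\|_{-1}$. Together with (5), this proves (11).

**Step 4: iteration.** Put $\omega_1=\gamma/2$. Choose a multiple $T$ of $T_0$ for which the first coefficient in (10) is at most $e^{-\omega_1T}$. Iterating (10) gives
$$\|L(nT)v\|_Z\le e^{-\omega_1nT}\|v\|_Z+C_T\sum_{j=0}^{n-1}e^{-\omega_1(n-1-j)T}\|L(T)^jv\|.$$
Insert (11) and sum the geometric series to obtain (6). ∎

**Uniformity.** Suppose the operator, $I$, $\varphi$ and $\psi$ are perturbed slightly, keeping $I$ conserved and the two transport equations exact. The constants in Step 1 are then uniform. For fixed $n$ the proof uses (12) at finitely many times, and (12) is strict. So (6) holds with $T$ and $C$ fixed and, for each $n$, with one $C_n$ for all sufficiently small perturbations.

## 4. The rays of Kerr–de Sitter space

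### Coordinates

Put $b=1+\Lambda a^2/3$ and $\Delta_\theta=1+(b-1)\cos^2\theta$. Let $\tau,\xi_r,\xi_\theta,\zeta$ be dual to $t$, $r$, $\theta$ and the azimuth. Define
$$\Theta=b\big((r^2+a^2)\tau+a\zeta\big),\qquad Q=\Delta_\theta\xi_\theta^2+\frac{b^2(a\tau\sin^2\theta+\zeta)^2}{\Delta_\theta\sin^2\theta}.$$
Carter's constant $Q$ is smooth across the poles. In Boyer–Lindquist coordinates, the dual metric is a nonvanishing multiple of $\mu\xi_r^2-\Theta^2/\mu+Q$.

Let $J=J_0(r)\,(1-\mu/(r^2+a^2))^{1/2}$, where $J_0$ is smooth, $|J_0|\le1$, and $J_0=\pm1$ near and beyond $r_\pm$. Subtract $\int Jb(r^2+a^2)\mu^{-1}dr$ from the time and $\int Jba\mu^{-1}dr$ from the azimuth. The symbol becomes
$$p=\frac{y^2-\Theta^2}{\mu}+Q,\qquad y=\mu\xi_r-J\Theta .$$
It is smooth across $\mu=0$. The form $dt$ is timelike because $(1-J^2)/\mu\ge(r^2+a^2)^{-1}$. Other regular coordinates, such as those of [V], differ by smooth functions of $r$, which does not affect Theorem A.

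Let $X'=\mathcal I\times\mathbb S^2$ be slightly larger than $X$. Where $\mu<0$, the form $dr$ is timelike and future causal curves move away from $[r_-,r_+]$. Thus (O) holds, also for small perturbations. Extend the metric to $\mathbb R\times Y$, with $Y\supset X'$ closed and $dt$ timelike. Extend perturbations by a fixed continuous extension operator.

On rays, $H=H_p/\partial_\tau p$, and $\partial_\tau p>0$ is comparable to $|\xi|$. Where $\mu>0$ we have $\Theta<0$, since $\Theta$ is the pairing with a future timelike vector. The quantities $\tau,\zeta,Q$ are conserved, and
$$H_pr=2y,\qquad H_py=V'(r),\qquad y^2=V(r):=\Theta^2-\mu Q. \tag{13}$$

### The radial potential

If $Q=0$ and $\tau\ne0$, then $\zeta=-a\tau\sin^2\theta$, so $V=b^2\tau^2(r^2+a^2\cos^2\theta)^2>0$ on $\mathcal I$.

If $Q>0$, then $V$ is a quartic without cubic term, so it cannot have four positive roots. It is positive at both ends of $\mathcal I$. Hence $V$ has in $\mathcal I$ either no zero, or two simple zeros with $V<0$ between them, or one double zero $r_0$.

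In the last case $r_0\in(r_-,r_+)$. Indeed $V>0$ where $\mu<0$, and at a zero with $\mu=0$ we have $V'=-\mu'Q\ne0$. Consequently $\Theta^2=V+\mu Q>0$ on all of $[r_-,r_+]$.

### The functions $\varphi$ and $\psi$

Let $\mathcal C$ be the open cone of $(\tau,\zeta)$ for which $\Theta<0$ on $[r_-,r_+]$. On $\mathcal C$ put $Q_0=\min_{(r_-,r_+)}\Theta^2/\mu>0$. By the root count and the implicit function theorem,
$$\Theta^2-\mu Q_0=(r-r_0)^2S^2\quad\text{on }\mathcal I,$$
with $Q_0(\tau,\zeta)$, $r_0(\tau,\zeta)$ and $S(r,\tau,\zeta)>0$ smooth. Define
$$\varphi=\frac{y-(r-r_0)S}{\mu}=\xi_r-\frac{J\Theta+(r-r_0)S}{\mu},\qquad\psi_1=y+(r-r_0)S .$$
The last numerator vanishes at $r_\pm$, so $\varphi$ is smooth. We obtain the normal form
$$p=\varphi\psi_1+Q-Q_0 .$$
Since $Q-Q_0$ Poisson commutes with $\varphi$ and $\psi_1$,
$$H_p\varphi=-\{\varphi,\psi_1\}\varphi,\qquad H_p\psi_1=\{\varphi,\psi_1\}\psi_1. \tag{14}$$

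Let $\Gamma=\{(\tau,\zeta)\in\mathcal C,\ \varphi=0\}\subset\Sigma$ and $K=\Gamma\cap\{r=r_0\}$. On $\Gamma$ we have $Q=Q_0$ and $H_pr=2S(r-r_0)$.

The set $\Gamma$ is compact. To see this, normalize a sequence in $\Gamma$ by $\tau^2+Q=1$. Along a subsequence, $r_0$ and all variables except $\xi_r$ converge. The limiting $V$ has a double zero, so the limiting $(\tau,\zeta)$ lies in $\mathcal C$. Then $\varphi=0$ forces $\xi_r$ to converge too.

So rays in $\Gamma$ tend to $K$ in the past, and those outside $K$ leave $\Sigma$ in the future.

From $\psi_1=\mu\varphi+2(r-r_0)S$ we get $\{\varphi,\psi_1\}=2S>0$ on $K$. Substituting $\tau=-\lambda$ changes this bracket only by multiples of $H\varphi$ and $H\psi_1$, which vanish on $K$. Thus (T3) holds with $\psi=\psi_1/\sqrt Q$ and $\mathcal U$ a small neighbourhood of $K$.

In particular $d\varphi\ne0$ on $K$, and (14) transports this to all of $\Gamma$. So $\Gamma$ is a compact hypersurface transverse to $\partial\Sigma$. It separates $\Sigma$, because $\Sigma$ is simply connected. Hence $\varphi$ extends from a neighbourhood of $\Gamma$ to a real symbol with no other zeros in $\Sigma$. This may require a locally constant change of sign, which we also apply to $\psi$. The function $c=-H\varphi/\varphi$ is then smooth on $\Sigma$ and positive on $K$.

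### Backward rays

Let $\mathcal N=\{\tau=Q=0\}\subset\Sigma$. There $p=\mu\xi_r^2$, so $\mathcal N$ consists of conormals to the horizons. On $\mathcal N$,
$$H\log|\xi_r|=-\frac{|\mu'(r_\pm)|}{2b(r_\pm^2+a^2)}<0. \tag{15}$$
This is the redshift.

*Every backward ray outside $\Gamma$ tends to $\mathcal N$.* Consider a ray not in $\mathcal N$, and its total $H_p$-time, which is comparable to $\int_{-\infty}^0|\xi|^{-1}dt$.

- If this is finite, then $|\xi|\to\infty$, since $\log|\xi|$ is Lipschitz in $t$. As $\tau$ and $Q$ are conserved, the ray tends to $\mathcal N$.
- If it is infinite, then (13) has a solution staying in $\mathcal I$ for all negative time. By the root count, $V$ has a double zero $r_0$ and $r\to r_0$. Then $(\tau,\zeta)\in\mathcal C$, $Q=Q_0$ and $y=(r-r_0)S$. So the ray lies in $\Gamma$.

Thus $K$ is the trapped set.

Near $\mathcal N$, the quantities $|\xi|$, $|\xi_r|$ and $|\varphi|$ are comparable. So on rays tending to $\mathcal N$, both $k$ and $-c=H\log|\varphi|$ have negative long-time averages by (15). On rays tending to $K$, $|\xi|^2$ is comparable to the constant $Q>0$. There $k$ has average zero, while $c$ and $Q/|\xi|^2$ are eventually bounded below by a positive constant. This proves (T1) with $I=Q$, and (T2).

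### Stationary perturbations

Under (1) we may instead take $I=\lambda^2$, because $\tau\ne0$ on $K$. Indeed, (1) implies $\Lambda a^2<3$, and hence $\Delta_\theta\sin^2\theta\le1$. If $\tau=0$ at a point of $K$, then $Q\ge b^2\zeta^2$ and $\mu'(r_0)=0$. This gives $V(r_0)\le(a^2-\mu(r_0))Q<0$, a contradiction.

Since $\lambda$ is conserved for every stationary metric, (T1) persists by Lemma 2.

For (T2) and (T3) we use the persistence theorem [HPS, Theorem 4.1]:

> If a compact invariant manifold of a smooth flow is $N$-normally hyperbolic, then every $C^N$-close flow has a nearby invariant manifold whose local stable and unstable manifolds are $C^N$ and are $C^N$-close to the original ones.

Here the original manifolds are $\{\psi=0\}$ and $\{\varphi=0\}$ near $K$. All of $\Gamma$ is obtained by flowing the second for a bounded time. So the perturbed flow has invariant hypersurfaces with defining functions $C^N$-close to $\varphi$ on $\Sigma$ and to $\psi$ near $\overline{\mathcal U}$. The corresponding $c$ and $c'$ are close to the old ones. The remaining conditions in (T2) and (T3) are open, so they persist.

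When $a=0$, condition (1) is trivial. The flow on $K$ is then the periodic geodesic flow of the round sphere, and the normal directions are hyperbolic by (14). So $K$ is $N$-normally hyperbolic for every $N$.

## 5. Proof of Theorem A

### 5.1. Stationary metrics

Proposition 4 and Lemma 3 apply on each of the nested spaces $Z^1\supset Z^2\supset\cdots$. Choose $0<\varepsilon<\omega_1$ so that $L(T_0)$ has no eigenvalue on $Z^1$ with $e^{-\varepsilon T_0}\le|z|<1$. Take $\omega=\varepsilon$.

The projection $\Pi$ on $Z^s$ is the restriction of the one on $Z^1$. Indeed, generalized eigenvectors in $Z^s$ remain such in $Z^1$, and so do vectors whose iterates tend to zero. Since smooth data are dense, $F=\Pi(C^\infty)$ is independent of $s$ and consists of smooth data. Thus
$$L(t)=e^{tG}\Pi+L_1(t),\qquad\|L_1(t)\|_{\mathcal H^{s+1}\to\mathcal H^s}\le Ce^{-\varepsilon t}, \tag{16}$$
and the eigenvalues of $G$ have nonnegative real part.

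By (16), the Cauchy data of the modes are exactly the restrictions to $X$ of $e^{tG}v$ with $v\in F$. Restriction is injective on $F$, because $L(T_0)$ annihilates data vanishing on $X^\circ$.

We record a slightly more general consequence than (1) requires. As in §2, $P$ is $\Box_g$ divided by the coefficient of $\partial_t^2$.

> **(E)** Let $\alpha>-\varepsilon$ not be the real part of an eigenvalue of $G$. On $t>0$, let $f=f_0+f'$, where $f'\in e^{\alpha t}H^s$ and $f_0$ is an exponential polynomial whose exponents have real part $>\alpha$. Then the solution of $Pu=f$ with zero Cauchy data has a decomposition $u=u_0+u'$ of the same kind, depending continuously on $(f_0,f')$. The exponents of $u_0$ are exponents of $f_0$ or eigenvalues of $G$.

To prove this, extend $f$ to $Y$. On $X$ the Cauchy data of $u$ are $\int_0^tL(t')(0,f(t-t'))\,dt'$. There are three contributions.

- The term $e^{t'G}\Pi$ gives the solution of a constant-coefficient ODE in $F$. It has the stated form: for $f'$, write $\int_0^t=\int_0^\infty-\int_t^\infty$ in the forcing time on the generalized eigenspaces with real part $>\alpha$.
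- The convolution of $L_1$ with $f'$ lies in $e^{\alpha t}L^2(\mathcal H^s)$ by Young's inequality.
- For $L_1$ and $f_0$, extend the integral to $t'=\infty$. This gives an exponential polynomial with smooth coefficients, and an error $O(e^{-\varepsilon t})$.

A nonzero exponential polynomial with exponents of real part $>\alpha$ cannot lie in any space $e^{\alpha t}H^j$. Hence $Pu_0=f_0$, $Pu'=f'$ and $(u',\partial_tu')\in e^{\alpha t}L^2(\mathcal H^s)$. The equation then controls the higher time derivatives of $u'$. This proves (E).

Taking $f_0=0$ and $\alpha=-\ell$ proves Theorem A for stationary metrics, with assertion (1).

### 5.2. Constant modes

**The case $a=0$.** Suppose there is a nonconstant mode. Take an eigenvector of $\partial_t$ on the modes modulo constants. This gives a nonconstant mode $u=e^{zt}w$ with $z\ne0$, or $u=ct+w$. It satisfies
$$-\partial_r(\mu\partial_ru-Jr^2\partial_tu)+Jr^2\partial_r\partial_tu+\frac{(1-J^2)r^4}{\mu}\partial_t^2u+\Delta_{\mathbb S^2}u=0 .$$
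Multiply by $\partial_t\bar u$, take real parts and integrate over $[r_-,r_+]\times\mathbb S^2$:
$$\frac12\frac{d}{dt}\int\Big(\mu|\partial_ru|^2+\frac{(1-J^2)r^4}{\mu}|\partial_tu|^2+|\nabla_{\mathbb S^2}u|^2\Big)=-\sum_\pm r_\pm^2\int_{r=r_\pm}|\partial_tu|^2 .$$
The left side is nonnegative because $\operatorname{Re}z\ge0$. So $\partial_tu=0$ on both horizons.

In the first case this gives $w=0$ at $r_\pm$. In the second it gives $c=0$. Pairing the equation with $\bar w$ then shows that $w$ is constant between the horizons, and we subtract this constant.

Each spherical harmonic coefficient of $w$ now vanishes at $r_\pm$. It solves an ODE with regular singular points there, whose exponents are $0$ and $-2zr_\pm^2/|\mu'(r_\pm)|$. Neither has positive real part, so the coefficient vanishes identically. This is a contradiction.

**Stability.** The vector $e=(\chi,0)$ is fixed by $L(t)$ for $t\ge T_0$, for every metric considered. Suppose $F=\mathbb Ce$ for $g_0$, but not for some stationary metrics $g_n\to g_0$. Let $Z_n$ be the space $Z^1$ for $g_n$.

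For $v$ orthogonal to $e$ in $\mathcal H^0$, we have $\|v\|_{Z_n}\le C_1\operatorname{dist}_{Z_n}(v,\mathbb Ce)$ uniformly in $n$. By the uniformity of (6), there is one time $T$ such that for all large $n$,
$$\|L_n(T)v\|_{Z_n}\le(2C_1)^{-1}\|v\|_{Z_n}+C_T\|v\|_{\mathcal H^0}.$$
Choose $v_n\perp e$ at $Z_n$-distance $1$ from $\mathbb Ce$, with $L_n(T)v_n=z_nv_n+c_ne$ and $|z_n|\ge1$. Then
$$1\le|z_n|\le\tfrac12+C_T\|v_n\|_{\mathcal H^0}.$$

The sequences $z_n$, $c_n$ and $\|v_n\|_{Z_n}$ are bounded. So a subsequence of $v_n$ converges in $\mathcal H^0$ to some $v\ne0$ with $v\perp e$. Since $\Phi_nv_n$ is bounded in $L^2$, we have $v\in Z^1$. In the limit, $L(T)v=zv+ce$ with $|z|\ge1$. Hence $v\in F=\mathbb Ce$, a contradiction.

This proves (3) for stationary metrics.

### 5.3. Nonstationary metrics

We first show that homogeneous solutions grow in $\mathcal H^s(X)$ at most like $e^{Mt}$, with $M$ independent of $s$. For $s=1$ this is the usual energy estimate.

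For larger $s$, define $v$ using the time-dependent operators $B(t)$ and $E(t)$. The equation for $v$ differs from that of $g_\infty$ by a term $D_1(t)$, which is $O(e^{-t})$ in $\Psi^1$ and has diagonal imaginary principal symbol.

Repeat (4) on an interval $[t,t+T]$ with $q=\chi$, replacing $D$ by $D+D_1$. The operator $D_1+D_1^*$ and the new commutator terms are $O(e^{-t})$ on $L^2$. Use $a_T\le C$ from (8), and extend the data from $X$ to $Y$ by a fixed extension operator. For the Cauchy data $\mathbf u$ we get
$$\|\mathbf u(t+T)\|_{\mathcal H^s(X)}\le(C+C_Te^{-t})\|\mathbf u(t)\|_{\mathcal H^s(X)}+C_T\|\mathbf u(t)\|_{\mathcal H^{s-1}(X)} .$$
Choose $T$ with $2C\le e^T$. For large $t$ the first coefficient is at most $e^T$. Induction on $s$ now shows that any $M>1$ which works for $s=1$ works for all $s$, uniformly in the initial time.

By Duhamel's formula, the solution in Theorem A lies in $e^{\alpha t}H^{s+m}$ for every $\alpha>M$.

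Let $\mathcal E$ be the set of eigenvalues of $G$ minus nonnegative integers. Decrease $\varepsilon$ so that $\varepsilon<1$ and $\operatorname{Re}\mathcal E$ misses $(-\varepsilon,0)$. Fix $\alpha>M$ outside $\operatorname{Re}\mathcal E+\mathbb Z$. Write the equation as
$$\Box_{g_\infty}u=f-(\Box_g-\Box_{g_\infty})u .$$
The operator on the right has order two. Its coefficients are smooth in $e^{-t}$ and vanish at $e^{-t}=0$. On a remainder it therefore gains a factor $e^{-t}$ and loses two derivatives. On an exponential polynomial, by Taylor's formula, it lowers the exponents by positive integers, up to an error decaying as fast as we like.

Each application of (E) thus improves the weight of the remainder from $\alpha$ to $\max(\alpha-1,-\ell)$. It costs two derivatives and keeps the exponents in $\mathcal E$. After $\lceil\alpha\rceil+1$ steps we obtain the expansion and assertion (2), with $m=2\lceil\alpha\rceil+2$.

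If $F=\mathbb Ce$, then $G=0$, and the only term with exponent of real part $>-\ell$ that is ever produced is a constant. This proves (3) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### The wave operator

Put $\mu=x^2$. Choose a boundary defining function $\varrho$ with $\varrho=xe^{-x^2/2}$ near the boundary and $|d\log\varrho|_{g_0}<1$ in the interior. One can take $\varrho$ to be a function of $x$ in a collar and constant elsewhere. Set $t=\tilde t+\log\varrho$ and consider
$$\varrho^{-d/2-2}\big(\partial_{\tilde t}^2+\Delta_{g_0}-d^2/4\big)\varrho^{d/2}. \tag{17}$$
With $x$ in place of $\varrho$ throughout, this operator is, near the boundary,
$$-4\partial_\mu\mu\partial_\mu-4\partial_\mu\partial_t+\Delta_h-2\big(\partial_\mu\log\sqrt{\det h}\big)\big(2\mu\partial_\mu+\partial_t+d/2\big).$$
Passing from $x$ to $\varrho$ replaces $t$ by $t-\mu/2$ and introduces smooth positive factors.

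So (17) is a real wave operator, smooth on $\mathbb R\times X_{0,\rm even}$, and its coefficient $\beta$ of $\partial_t^2$ is positive. It is symmetric for the smooth positive density $\varrho^{d+2}\,d\mathrm{vol}_{g_0}\,dt$. Divide it by $\beta$, extend $h$ to $\mu<0$, and extend the result to an operator $P$ on $\mathbb R\times Y$ as in §2.

Let $X$ and $X'$ be $X_0$ with the collars $\mu\ge-\delta$ and $\mu\ge-2\delta$ added. In $\mu<0$ the form $d\mu$ is timelike, and $\mu$ decreases along future causal curves. So (O) holds. Since $g_0$ is complete, past causal curves starting over $X_0^\circ$ also stay there.

### The rays

In the coordinates of the last display, $p=4\mu\xi_\mu^2+4\xi_\mu\tau+|\eta|_h^2$. The set $\mathcal N=\{\mu=\tau=0,\ \eta=0\}\subset\Sigma$ consists of fixed points. There $H_p\xi_\mu=-4\xi_\mu^2$ and $H_pt=4\xi_\mu$, so
$$k=-1\quad\text{on }\mathcal N .$$

Let $s>\frac12$ and $\omega<\omega_1<s-\frac12$. Then $k_s+\omega_1<0$ near $\mathcal N$. This function is negative on average in each of the following cases.

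**(a) $g_0$ is non-trapping and $W=0$.** Every backward ray has $\mu\to0$. Its limit set is therefore an invariant subset of $\{\mu=0\}$. On that set $H_p\mu=4\tau$ vanishes, and then $p=0$ gives $\eta=0$. So the ray tends to $\mathcal N$.

**(b) $g_0$ is arbitrary and $W$ is large.** Over $X_0$ we have $\lambda\ge0$, with equality only on $\mathcal N$. So for large $W$, $k_s+\omega_1<0$ over $X_0$, and hence over a neighbourhood of it. Every backward ray eventually stays over that neighbourhood.

In both cases Lemma 2 gives $a_t\le Ce^{-\omega_1t}$. By (3) and (5), Lemma 3 applies with $Z=\mathcal H^s$. Therefore
$$\int_0^\infty e^{i\sigma t}L(t)\,dt=-(G+i\sigma)^{-1}\Pi+\int_0^\infty e^{i\sigma t}L_1(t)\,dt \tag{18}$$
continues meromorphically to $\operatorname{Im}\sigma>-\omega$, with poles of finite rank.

Applied to $(0,f)$, (18) has the form $(u,-i\sigma u)$. Write $u=R_W(\sigma)f$. With $P_\sigma=(B-i\sigma)^2+A$, we have
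$$(P_\sigma-i\sigma W)R_W(\sigma)f=f\quad\text{on }X^\circ .$$

### Meromorphic continuation

Use case (b). The operator $R_W$ maps $H^{s-1}$ to $H^s$, so it is compact on $H^{s-1}$. Along the positive imaginary axis, the norm of $\sigma R_W(\sigma)$ on $H^{s-1}$ tends to zero, by the left side of (18). By analytic Fredholm theory,
$$\widetilde R(\sigma)=R_W(1+i\sigma WR_W)^{-1}$$
is meromorphic with poles of finite rank. It satisfies $P_\sigma\widetilde R(\sigma)f=f$ on $X^\circ$.

For $f\in\dot C^\infty(X_0)$, extended by zero, we claim that
$$R(\sigma)f=\varrho^{d/2-i\sigma}\,\widetilde R(\sigma)\big(\beta^{-1}\varrho^{-d/2-2+i\sigma}f\big)\Big|_{X_0^\circ}\qquad(\operatorname{Im}\sigma\gg0). \tag{19}$$
By (17), the right side solves the resolvent equation. It lies in $L^2(d\mathrm{vol}_{g_0})$, and $\Delta_{g_0}$ is essentially self-adjoint, so (19) follows. Since $s$ and $\omega$ can be arbitrarily large, (19) continues $R(\sigma)$ to $\mathbb C$.

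### The high-energy estimate

Use case (a) with $C_0<\omega<s-\frac12$. Then (19) holds with $\widetilde R=R_0$. By finite speed of propagation, any extension of the forcing term from $X_0$ to $Y$ may be used. Powers $(\varrho/x)^{\pm i\sigma}$ are uniformly bounded on the semiclassical spaces, so $\varrho$ and $x$ are interchangeable in the estimate.

Put $|f|_j=\|(E^2+|\sigma|^2)^{j/2}f\|_{L^2}$, which is comparable to $|\sigma|^j\|f\|_{H^j_{1/|\sigma|}}$. Take $\chi_0\in C_c^\infty(X^\circ)$ equal to $1$ near $X_0$. For $u=R_0(\sigma)f$ we must prove
$$|\chi_0u|_s\le C|f|_{s-1}. \tag{20}$$

Let $n_j=|\sigma|^j\|u\|_{H^{s-j}(X)}$. The operator (18) is uniformly bounded for large $\sigma$ in the strip, so
$$n_0+n_1\le C\|f\|_{H^{s-1}} .$$
The equation $\sigma^2u=-f-2i\sigma Bu+(B^2+A)u$ gives
$$n_j\le C\big(n_{j-1}+n_{j-2}+|f|_{s-1}\big)\qquad(2\le j\le\lceil s\rceil).$$
Hence
$$|\chi_0u|_s\le C(n_0+n_{\lceil s\rceil})\le C\big(\|f\|_{H^{s-1}}+|f|_{s-1}\big). \tag{21}$$
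For $s\ge1$ this is (20).

For $s<1$, let $\pi$ be the spectral projection onto $E\le\epsilon|\sigma|$. If $\pi f=0$, then (21) again gives (20). On the range of $\pi$ we have $\pi P_\sigma\pi=-\sigma^2+O(\epsilon|\sigma|^2)$, which is invertible for a small fixed $\epsilon$. Put $u_1=(\pi P_\sigma\pi)^{-1}\pi f$ and $f_1=f-P_\sigma u_1$. Then
$$\pi f_1=0,\qquad|u_1|_s+|f_1|_{s-1}\le C|f|_{s-1}.$$
The identity $R_0(\sigma)P_\sigma=\chi$ holds for $\operatorname{Im}\sigma\gg0$, and hence by continuation. So $R_0f=\chi u_1+R_0f_1$, and (20) follows.

Finally, let $f$ be supported in a fixed compact subset of $X_0^\circ$. Take $\chi_1\in C_c^\infty(X_0^\circ)$ equal to $1$ near that set. Over $X_0^\circ$, the operator $B^2+A$ has positive principal symbol. Choose an elliptic self-adjoint differential operator $A_1\ge0$ on $Y$ with the same principal symbol near $\operatorname{supp}\chi_1$, and put $u_1=\chi_1(A_1+|\sigma|^2)^{-1}f$. The second-order terms cancel in $f_1=f-P_\sigma u_1$, so
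$$|u_1|_s\le C|f|_{s-2},\qquad|f_1|_{s-1}\le C|\sigma|\,|f|_{s-2}.$$
Applying (20) to $f_1$ gives $|\chi_0R_0f|_s\le C|\sigma|\,|f|_{s-2}$. This is the last assertion of Theorem B. ∎
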